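# Exact Statistics of CP Violation for Random Mass Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

Gibbons, Gielen, Pope and Turok introduced a Gaussian measure on Hermitian quark mass matrices that builds in the mass hierarchy. From an approximate value of $\langle J^2\rangle$ they argued that the observed Jarlskog invariant $J$ is typical. We compute $\langle J^2\rangle$ for this measure exactly, for all values of its parameters, in terms of algebraic functions and arctangents. The result scales differently with the masses from the published estimate, and at the published parameters it is at least about a hundred times larger. We then find the probability density of $J$ in the hierarchical limit, which had been left open. It is far from Gaussian, with scale $(m_d/m_b)^2$ and, when up-type mixing is negligible, a tail probability proportional to $|J|^{-1/2}$. Without taking any limit, we prove that the observed value lies between the 23rd and 95th percentiles. The original conclusion therefore survives, for a different reason. Further heavy generations leave the limiting distribution unchanged.

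## 1 Introduction

To call a constant of nature small is to compare it with the values it might have had, and so to assume a measure on the space of couplings. CP violation provides a good test of such measures. Its strength in the quark sector is given by the Jarlskog invariant [1], whose observed value $J_{\rm obs}\approx3\times10^{-5}$ is far below the maximum $1/(6\sqrt3)$.

For a Haar-distributed Kobayashi-Maskawa matrix the problem has been solved. The density of $J$ was found by Dunkl and Życzkowski [4], and other rephasing invariants were treated by Fortin et al. [5]. A value as small as $J_{\rm obs}$ then has probability below $10^{-3}$.

The Haar measure knows nothing of the quark masses. Ensembles that do have mostly been studied by sampling [6], although leading-order distributions for products of random matrices have recently appeared [7]. Gibbons et al. [2, 3] proposed a particularly simple measure on Hermitian mass matrices and estimated $\langle J^2\rangle$ for it. Gielen [8] applied the same approximation to complex matrices. The density of $J$ and the effect of a fourth generation were left as open questions in [2]. We know of no later exact evaluation of this model.

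In this paper we calculate $\langle J^2\rangle$ without approximation, and answer both questions in the hierarchical limit. Sec. 2 reduces the averages over one mass matrix to integrals over a triangle. Sec. 3 separates the up and down sectors and evaluates these integrals. The main result is Eq. (16), with its ingredients given in closed form by (20) and (21). Sec. 4 extracts the dependence on the masses. Sec. 5 derives the distribution of $J$, with bounds that hold at finite mass ratios, and Sec. 6 treats further generations.

### 1.1 Gaussian Measures on Mass Matrices

Write the up and down mass matrices as $M=U^\dagger DU$ and $M'=U'^\dagger D'U'$, with $D,D'$ diagonal. Then $V=UU'^\dagger$ and $J={\rm Im}(V_{11}V_{22}V_{12}^*V_{21}^*)$. The measure of [2] is

$$f({\rm Tr}\,M^2A)\,f({\rm Tr}\,M'^2A')\,dM\,dM' ,\tag{1}$$

with $A,A'$ diagonal and positive. The law of $M/\sqrt{{\rm Tr}\,M^2A}$, and hence of $U$, is the same for every normalizable $f\ge0$. We therefore take $f(x)=e^{-x}$, and all results on mixing hold for every $f$. This is also the Gaussian weight of Kontsevich's matrix model [9].

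We order $A_1<A_2<A_3$, so that the index 1 refers to the heaviest quark. Equal values follow by continuity. Let $T,e_2,e_3$ be the elementary symmetric polynomials of the $A_i$, and set

$$\Pi=\prod_{i<j}(A_i+A_j)=Te_2-e_3,\qquad \Delta=\prod_{i<j}(A_j-A_i),\qquad \epsilon=\sqrt{A_1/A_2},\qquad\eta=\sqrt{A_2/A_3}.\tag{2}$$

Primes always denote the down sector, and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. For ease of comparison we keep the inputs of [2]:

- $J_{\rm obs}=3.08\times10^{-5}$,
- $(m_u,m_c,m_t)=(1.27,\ 619,\ 171700)$ MeV,
- $(m_d,m_s,m_b)=(2.9,\ 55,\ 2890)$ MeV.

### 1.2 The Earlier Approximation

The estimate in [2] scales as $\langle J^2\rangle\propto\eta\eta'\epsilon'^3$. Its numerical value is $5.28\times10^{-9}$ at

$$\epsilon=6.24\times10^{-3},\quad\eta=2.05\times10^{-3},\quad\epsilon'=0.0233,\quad\eta'=0.0668 .\tag{3}$$

The distribution of $J$ was then assumed to be Gaussian.

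The estimate involves two steps that we must avoid. First, the exponent of (1) contains $A_3D_1^2\sin^2\theta_{13}$, where $\theta_{13}$ is an angle in $U$, and this angle is integrated as though its range were independent of $D_1$. The effect is easy to see. The entries of $M$ are independent Gaussians, so $\langle{\rm Tr}\,M^2\rangle=\sum_{i,j}(A_i+A_j)^{-1}\simeq1/(2A_1)$, whereas the approximation gives $3/(2A_1)$. Second, $J$ is evaluated at $\theta_{13}=\theta_{13}'=0$. This removes the term that turns out to dominate.

## 2 The Measure on the Flag Manifold

### 2.1 The density of eigenvectors

Put $B_{ai}=|U_{ai}|^2$ and $\xi_a=\sum_iB_{ai}A_i$, and take the rows of $U$ in random order. The Gaussian has total mass $\pi^{9/2}/(\sqrt{e_3}\,\Pi)$. Integrating $\prod_{a<b}(D_a-D_b)^2e^{-\sum\xi_aD_a^2}$ over the eigenvalues, as in [2], gives the density of $U$ relative to the normalized Haar measure $dU$:

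$$\rho=\frac{\sqrt{e_3}\,\Pi}{32}\,\frac{P}{(\xi_1\xi_2\xi_3)^{5/2}},\qquad P=\sum_{a\ne b}\xi_a^2\xi_b-2\xi_1\xi_2\xi_3 .\tag{4}$$

The constant is fixed by $\rho=1$ at $A=1$.

In the standard parametrization of $U$, let $x_i=B_{1i}$ and $v=\sin^2\theta_{23}$, so that $B_{23}=v(1-x_3)$. Let $\delta$ be the phase and $J_U$ the Jarlskog invariant of $U$ itself. For rephasing-invariant integrands,

$$dU=2\,dx_2\,dx_3\,dv\,\frac{d\delta}{2\pi},\qquad J_U^2=x_1x_2x_3\,v(1-v)\sin^2\delta .\tag{5}$$

### 2.2 Reduction to a triangle

We fix the first row and integrate over the other two. This is the first step of the Gelfand-Tsetlin reduction, familiar from unitary matrix integrals [10]. The compression of $A$ to the plane orthogonal to the first row has trace $s=T-\xi$, where $\xi\equiv\xi_1$, and determinant $p=\sum_ix_iA_jA_k$. These are affine coordinates on the triangle of the $x_i$:

$$x_i=\frac{p-A_is+A_i^2}{(A_i-A_j)(A_i-A_k)},\qquad ds\,dp=\Delta\,dx_2\,dx_3 .\tag{6}$$

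Rephase the columns to make the first row real. In a real basis diagonalizing the compression, the second row has a Bloch vector $\mathbf n$, which is uniform on $S^2$ under $dU$. One has

$$q\equiv\xi_2\xi_3=\tfrac14s^2(1-n_3^2)+p\,n_3^2,\qquad J_U^2=\tfrac14x_1x_2x_3\,n_2^2 .$$

The averages over $\mathbf n$ that we need are elementary:

$$\overline{q^{-3/2}}=\frac4{s^2\sqrt p},\qquad\overline{q^{-5/2}}=\frac{4(s^2+8p)}{3s^4p^{3/2}},\qquad\overline{n_2^2\,q^{-5/2}}=\frac{16}{3s^4\sqrt p}.\tag{7}$$

For a function $g(x_1,x_2,x_3)$, let $\{g\}$ denote the expectation of its sum over the three rows. Since $P=T\xi s+(s-4\xi)q$, we obtain

$$\{g\}=\frac{\sqrt{e_3}\,\Pi}{4\Delta}\int\frac{g\,ds\,dp}{\sqrt{\xi p}}\left[\frac T{s\xi p}+\frac3{s\xi^2}-\frac4{s^2\xi}+\frac8{s^3}\right].\tag{8}$$

We also need $\mathcal J\equiv\langle J_U^2\rangle$. The average of $\xi s(4\xi-s)$ over the three choices of first row is $P$. Because $J_U^2$ is symmetric in the rows, we may replace $P$ by this expression. The last average in (7) then gives

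$$\mathcal J=\frac{\sqrt{e_3}\,\Pi}{12\Delta}\int ds\,dp\;x_1x_2x_3\,\frac{4\xi-s}{s^3\xi^{3/2}\sqrt p}.\tag{9}$$

At $A=1$ this reproduces the Haar value $1/720$.

## 3 The Second Moment of $J$

### 3.1 Separating the two sectors

Each element of $V/\det V$ is the complex conjugate of its cofactor in $V$. Hence each of the six terms of the permanent of $V$, divided by $\det V$, has imaginary part $-J$. This form of $J$ was pointed out by Kim and Seo [11]. Adding the six terms,

$$6J=-{\rm Im}\,\frac{{\rm per}\,V}{\det V}.\tag{10}$$

The permanent of $UU'^\dagger$ is the usual Fock-space inner product of two cubic forms. Thus

$$\frac1{\det U}\prod_a\sum_iU_{ai}z_i=\sum_{|\nu|=3}c_\nu z^\nu,\qquad 6J=-{\rm Im}\sum_\nu\nu!\,c_\nu c'^*_\nu .\tag{11}$$

Let $c_i$ and $\tilde c_i$ be the coefficients of $z_iz_k^2$ and $z_iz_j^2$, and put $c_i^\pm=c_i\pm\tilde c_i^*$. By (10), the coefficient of $z_1z_2z_3$ is $d-6{\rm i}J_U$ with $d$ real.

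The measure is invariant under rephasing the columns of $U$, which multiplies $c_\nu$ by $\exp({\rm i}\sum_l(\nu_l-1)\varphi_l)$. The only opposite pairs of nonzero frequencies are those of $c_i$ and $\tilde c_i$. The average of $J^2$ over the $\varphi_l$ is therefore a sum of squares:

$$(d\,J_{U'}-d'J_U)^2+\frac12\sum_i\prod_aB_{ai}B'_{ai}+\frac1{72}\sum_i\bigl|c_i^-c_i'^{+*}+c_i^+c_i'^{-*}\bigr|^2 .\tag{12}$$

We now express each factor through the averages of Sec. 2. Define $w_{ij}=\{x_ix_j\}$, and similarly with three indices. Below, $(a,b,c)$ runs over cyclic permutations of the rows.

Orthogonality of the columns gives

$$2{\rm Re}(U_{bi}U_{bk}^*U_{ci}^*U_{ck})=2B_{ai}B_{ak}-\sum_eB_{ei}B_{ek}.$$

Normalization gives $B_{bk}B_{ck}=\frac12(1-\sum_eB_{ek}^2)-B_{ak}+B_{ak}^2$. Expanding $|c_i|^2=|\sum_aU_{ai}U_{bk}U_{ck}|^2$ with these two identities, we find

$$\langle|c_i|^2\rangle=\tfrac12w_{jk}-\tfrac32w_{ik}+3w_{ikk}.\tag{13}$$

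The same holds for $\tilde c_i$ with $j\leftrightarrow k$.

To find $c_i^+$, rephase so that $\det U=1$ and column $i$ is a real vector $r$. If column $j$ is $u$, then column $k$ is $r\times u^*$. With the traceless quadratic form $\mathcal Q(u)=\sum_ar_au_bu_c$, we have $c_i^+=\mathcal Q(r\times u^*)+\mathcal Q(u^*)$. The map $r\times$ is a quarter turn of the plane $r^\perp$, and the trace of $\mathcal Q$ on that plane is $-\mathcal Q(r)$. Hence $c_i^+=-3r_1r_2r_3\,u^*\!\cdot u^*$. Using $|u\cdot u|^2=1-|u^*\times u|^2$ and $2|J_U|=|r_1r_2r_3|\,|u^*\times u|$, we obtain

$$|c_i^+|^2=9\prod_aB_{ai}-36J_U^2 .\tag{14}$$

Finally, (11) at $U'=U$ gives $\sum\nu!|c_\nu|^2=1$, which determines $d^2$. Using $x_1+x_2+x_3=1$, and Newton's identity for $C_i$, the required averages are

$$\begin{aligned}
C_i&\equiv\Bigl\langle\prod_aB_{ai}\Bigr\rangle=\tfrac16(1-3w_{ii}+2w_{iii}),\\
H&\equiv\langle d^2\rangle=1-2(w_{12}+w_{13}+w_{23})+12w_{123}-36\mathcal J,\\
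K_i^+&\equiv\langle|c_i^+|^2\rangle=9C_i-36\mathcal J,\\
K_i^-&\equiv\langle|c_i^-|^2\rangle=2w_{jk}-12w_{123}+9C_i+36\mathcal J,\\
K_i^0&\equiv\langle|c_i|^2-|\tilde c_i|^2\rangle=6w_{123}-9C_i-3w_{ik}+6w_{ikk}.
\end{aligned}\tag{15}$$

Invariance under $U\to U^*$ gives $\langle dJ_U\rangle=0$ and $\langle c_i^-c_i^{+*}\rangle=K_i^0$. Since the two sectors are independent,

$$\boxed{\;\langle J^2\rangle=\mathcal JH'+H\mathcal J'+\frac12\sum_iC_iC_i'+\frac1{72}\sum_i\bigl(K_i^-K_i'^++K_i^+K_i'^-+2K_i^0K_i'^0\bigr).\;}\tag{16}$$

As a check, the Haar values are $\mathcal J=\frac1{720}$, $H=\frac1{20}$, $C_i=\frac1{60}$, $K_i^\pm=\frac1{10}$ and $K_i^0=0$. They give $\langle J^2\rangle=(1+3+6)/7200=1/720$.

### 3.2 Moments of the moduli

By (6), each $w$ is an explicit linear combination of the $\{s^mp^n\}$ with $m+n\le3$. To evaluate these, parametrize the edge $x_i=0$ by a variable $b$. With $a=A_i$ and $L=T-a$, we have $s=a+b$, $p=ab$ and $\xi=L-b$ on this edge. Green's theorem reads

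$$\int\partial_pF\,ds\,dp=-\sum_i\int_{A_j}^{A_k}F\,db .\tag{17}$$

Only two transcendental integrals will occur:

$$\begin{aligned}
\theta_i&\equiv\frac{\sqrt a}2\int_{A_j}^{A_k}\frac{db}{\sqrt{\xi p}}=\arctan\frac{A_k-A_j}{2\sqrt{A_jA_k}},\\
\psi_i&\equiv\frac{a\sqrt T}2\int_{A_j}^{A_k}\frac{db}{s\sqrt{\xi p}}=\arctan\Bigl(A_k\sqrt{T/e_3}\Bigr)-\arctan\Bigl(A_j\sqrt{T/e_3}\Bigr).
\end{aligned}\tag{18}$$

For $g=s^mp^n$, the primitive in $p$ of the integrand of (8) decomposes on an edge as

$$\begin{aligned}
F&=\frac{s^mp^n}{\sqrt{\xi p}}\left[\frac{2T}{(2n-1)s\xi}+\frac{2p}{2n+1}\Bigl(\frac3{s\xi^2}-\frac4{s^2\xi}+\frac8{s^3}\Bigr)\right]\\
&=\frac{d}{db}\left[\sqrt{\xi p}\,\Bigl(E_0+\frac{E_1}\xi+\frac{E_2}{\xi^2}+\frac{E_3}s+\frac{E_4}{s^2}\Bigr)\right]+\frac{Q(a)+aR(a)/s}{\sqrt{\xi p}} .
\end{aligned}\tag{19}$$

The coefficients are found by matching the expansions at $\xi=0$, $s=0$ and $s=\infty$. The polynomials $Q$ and $R$ are listed in Table 1, and

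$$E_1=4T^m(aL)^{n-1}\left[\frac1{2n-1}-\frac{(3n+1)a}{(2n+1)T}-\frac{(3m+1)aL}{(2n+1)T^2}\right],\qquad E_2=\frac{4T^{m-1}(aL)^n}{2n+1},$$

$$(E_3,E_4)=\frac{4(-a^2)^n}{(2n+1)T}\times\begin{cases}\bigl((4n+1)/a-1/T,\ -2\bigr),&m=0,\\(-4,\ 0),&m=1,\\(0,\ 0),&m\ge2 .\end{cases}$$

At every vertex $\xi p=e_3$, so the constant $E_0$ drops out. The remaining endpoint terms contribute

$$S=-\tfrac14\,\mathcal D\!\left[\Pi aE_1+\frac{\Pi a^2L}{e_3}E_2-e_3LE_3-\frac{e_3(T+a)L^2}\Pi E_4\right].$$

Here $\mathcal D[h]=\sum_i(A_k-A_j)h(A_i)/\Delta$ is the second divided difference. It is evaluated by reducing powers of $a$ with $a^2L=e_2a-e_3$ and using

$$\mathcal D[1]=\mathcal D[a]=0,\qquad\mathcal D[a^2]=1,\qquad\mathcal D[1/a]=1/e_3,\qquad\mathcal D[1/L]=1/\Pi .$$

The outcome is

$$\boxed{\;\{s^mp^n\}=S-\frac{\sqrt{e_3}\,\Pi}{2\Delta}\sum_i\left[\frac{Q(A_i)}{\sqrt{A_i}}\,\theta_i+\frac{R(A_i)}{\sqrt T}\,\psi_i\right].\;}\tag{20}$$

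**Table 1.** The polynomials in (20). A constant term in $R$ does not contribute, since $\sum_i\psi_i=0$.

| $g$ | $S$ | $Q(a)$ | $R(a)$ |
|---|---|---|---|
| $1$ | $3$ | $0$ | $0$ |
| $s$ | $2T$ | $0$ | $8$ |
| $p$ | $e_2$ | $0$ | $0$ |
| $s^2$ | $2T^2$ | $30a+2T$ | $-16a$ |
| $sp$ | $\Pi$ | $a(10a-2T)$ | $-8a^2$ |
| $p^2$ | $e_2^2$ | $a^2(6a-\frac23T)$ | $-\frac{16}3a^3$ |
| $s^3$ | $2T^3$ | $-15a^2+36Ta+3T^2$ | $0$ |
| $s^2p$ | $T\Pi$ | $a(-15a^2+\frac{38}3Ta-3T^2)$ | $\frac{16}3a^3$ |
| $sp^2$ | $e_2\Pi$ | $a^2(-15a^2+8Ta-T^2)$ | $8a^4$ |
| $p^3$ | $e_2^3-\frac65e_3\Pi$ | $a^3(-15a^2+6Ta-\frac35T^2)$ | $\frac{48}5a^5$ |

Each row can be checked in the limit $A\to1$, where (20) must equal $3\cdot2^m$. In this limit a term $a^l$ in $Q$ contributes $-(l^2-l+\frac12)$, and a term $a^l$ in $R$ contributes $-l(2l+1)/4$. The last row, for example, gives $17.4+117.6-132=3$.

### 3.3 The moment $\mathcal J$

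In (9) we use $(4\xi-s)s^{-3}\xi^{-3/2}=-2\,\partial_s(s^{-2}\xi^{-1/2})$ and integrate by parts. There is no boundary term, because $x_1x_2x_3$ vanishes on the edges. From (6),

$$-\Delta^2\,\partial_s(x_1x_2x_3)=-Tp^2+(2e_2s+3e_3-Te_2)p-e_3(3s^2-2Ts+e_2).$$

Applying (17), we find

$$\mathcal J=\frac{\sqrt{e_3}\,\Pi}{6\Delta^3}\sum_i\int_{A_j}^{A_k}\frac{aN(s)\,db}{s^2\sqrt{\xi p}} .$$

Here $N=\sum_lN_ls^l$ is the cubic obtained by putting $p=a(s-a)$ in

$$N=(s-a)\left[-\tfrac25Tp^2+\tfrac23(2e_2s+3e_3-Te_2)p-2e_3(3s^2-2Ts+e_2)\right].$$

Let $I_l=\int_{A_j}^{A_k} s^l\,db/\sqrt{\xi p}$. Differentiating $\sqrt{\xi p}$ and $\sqrt{\xi p}/s$ gives

$$I_1=\tfrac12(T+a)I_0,\qquad aTI_{-2}=\tfrac12(T+a)I_{-1}-\frac{\sqrt{e_3}\,(A_k-A_j)L}{a\Pi}.$$

The algebraic terms sum to $-\sqrt{e_3}\,\Delta\,\mathcal D[LN_0/a]/(T\Pi)=-\frac25\sqrt{e_3}\,\Delta$. Hence

$$\boxed{\;\mathcal J=\frac{\sqrt{e_3}\,\Pi}{3\Delta^3}\sum_i\left[\sqrt{A_i}\,Q_J(A_i)\,\theta_i+\frac{R_J(A_i)}{\sqrt T}\,\psi_i\right]-\frac{e_3\Pi}{15\Delta^2},\;}\tag{21}$$

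where $Q_J=N_2+\frac12(T+a)N_3$ and $R_J=N_1+(T+a)N_0/(2aT)$. Explicitly,

$$\begin{aligned}
Q_J&=Ta^3-(\tfrac15T^2+2e_2)a^2+5e_3a+Te_3,\\
R_J&=\tfrac15a^5-Ta^4+(e_2+e_3/T)a^3+(Te_2-3e_3)a^2+(e_2/T-4T)e_3a-e_2e_3 .
\end{aligned}$$

Equations (6), (15), (16), (20) and (21) give $\langle J^2\rangle$ in elementary functions for all $A$ and $A'$.

## 4 Dependence on the Quark Masses

### 4.1 The hierarchical limit

The closed forms involve large cancellations when $\epsilon$ and $\eta$ are small. We derive this limit directly from (4), which also provides an independent check.

Set $A_3=1$ and $x_3=\eta^2t$, and restrict to $\xi_1\le\xi_2\le\xi_3$ with density $6\rho$. For small $\eta$, on this region,

$$P\le6\xi_3^2\xi_2,\qquad\xi_3\ge\tfrac13,\qquad x_3\le\tfrac12,\qquad\xi_1\ge\tfrac12\eta^2(\epsilon^2+x_2+t),\qquad\xi_2\ge\tfrac14(\eta^2+v).$$

The last bound follows from $\xi_2\ge B_{23}$ and $2\xi_2\ge T-\xi_3\ge\eta^2$. Therefore

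$$6\rho\,dU\le{\rm const}\cdot\frac{\epsilon\eta\;dx_2\,dt\,dv\,d\delta}{(\epsilon^2+x_2+t)^{5/2}(\eta^2+v)^{3/2}},\qquad\frac{6\rho\,dU}{\epsilon\eta}\to\frac38\,\frac{dx_2\,dt\,dv\,d\delta/2\pi}{(x_2+t)^{5/2}[v(1-v)]^{3/2}} .\tag{22}$$

The limit is pointwise, on $0<x_2<1$, $t>0$ and $0<v<\frac12$. The bound gives

$$\langle x_2\rangle=O(\epsilon),\quad\langle x_3\rangle=O(\epsilon\eta^2),\quad\langle x_2v\rangle=O(\epsilon\eta),\quad\langle x_3v\rangle=O(\epsilon\eta^3).$$

The standard parametrization gives $B_{21}\le x_2+x_3$, $B_{31}\le4x_2v+2x_3$, $B_{23}\le v$ and $B_{32}\le v+x_3$. It follows that $w_{12}=O(\epsilon)$ and $C_3=O(\epsilon\eta^3)$, and that $w_{13}$, $w_{123}$, $w_{133}$, $C_1$ and $C_2$ are all $O(\epsilon\eta)$.

Three leading coefficients are needed, and each follows from (22) by dominated convergence.

- For $\mathcal J$ the integrand is given by (5).
- For $C_1$ it tends to $x_2^2(1-x_2)v(1-v)$. It is bounded by $4x_2v$, up to a term $2x_3$ whose average is negligible.
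- For $w_{23}=2\langle v(1-v)\rangle+O(\epsilon\eta)$ we first rescale $x_2$ and $t$ by $\epsilon^2$. The factor $(x_2+t)^{-5/2}$ is then replaced by $(1+x_2+t)^{-5/2}$, which integrates to $4/3$.

The integrals involved are

$$\int_0^{1/2}\frac{dv}{\sqrt{v(1-v)}}=\frac\pi2,\qquad\int_0^1\sqrt x\,(1-x)\,dx=\frac4{15},\qquad\int_0^\infty\frac{(1,\ t)\,dt}{(x+t)^{5/2}}=\Bigl(\frac2{3x^{3/2}},\ \frac4{3x^{1/2}}\Bigr).$$

They give

$$\mathcal J\simeq\frac\pi{30}\epsilon\eta^3,\qquad C_1\simeq\frac\pi{30}\epsilon\eta,\qquad w_{23}\simeq\frac\pi2\eta .\tag{23}$$

Thus $H\to1$, $K_1^-\simeq\pi\eta$ and $K_1^+\simeq\frac{3\pi}{10}\epsilon\eta$.

In (16), the terms $C_iC_i'$ and $K_1^0K_1'^0$, and all terms with $i=2$, are $O(\epsilon\eta\epsilon'\eta')$. Since $(K_3^0)^2\le K_3^-K_3^+$, the terms with $i=3$ are $O(\epsilon\epsilon'(\eta^3+\eta'^3))$. We conclude that

$$\boxed{\;\langle J^2\rangle\simeq\frac\pi{30}\bigl(\epsilon\eta^3+\epsilon'\eta'^3\bigr)+\frac{\pi^2}{240}(\epsilon+\epsilon')\,\eta\eta' .\;}\tag{24}$$

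The ratio of the two sides tends to one as the four parameters tend to zero, at any relative rates.

### 4.2 Comparison with the published value

We show below that the correct leading-order identification is $\epsilon'=m_s/m_b$ and $\eta'=m_d/m_s$, and likewise in the up sector. The largest term in (24) is then $\frac\pi{30}m_d^3/(m_s^2m_b)$. It survives as $m_u\to0$, where the estimate of [2] vanishes.

At the parameters (3), Eq. (24) gives $8.9\times10^{-7}$. Corrections in $\eta'$ are appreciable, but every term of (12) is nonnegative, so $\langle J^2\rangle\ge H\mathcal J'$ exactly. Expanding (21),

$$\mathcal J=\frac\pi{30}\epsilon\eta^3\Bigl[1-\frac{35}8\eta+11\eta^2+O(\eta^3,\epsilon^2)\Bigr],\tag{25}$$

in agreement with (23). This gives $\mathcal J'\approx5.5\times10^{-7}$, while (20) gives $H\simeq1-\pi(\epsilon+\eta)\approx0.97$. Hence

$$\langle J^2\rangle>5\times10^{-7},\qquad\sqrt{\langle J^2\rangle}>7\times10^{-4},$$

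compared with the published $5.28\times10^{-9}$ and $7.27\times10^{-5}$.

A Gaussian of this width would give $|J|\le J_{\rm obs}$ a probability below 4%. The second moment alone therefore does not show that $J_{\rm obs}$ is typical.

## 5 The Distribution of $J$

### 5.1 The limiting density

We use the triangular structure of hierarchical mass matrices, familiar from Froggatt-Nielsen models [12] and used for random products in [7]. Let $\mu_i=A_i^{-1/2}$ and $\mu={\rm diag}(\mu_i)$, and order the eigenvalues by decreasing modulus. We may write

$$M_{ii}=\mu_ig_i,\qquad M_{ij}=\zeta_{ij}/\sqrt{A_i+A_j}\quad(i<j).$$

Here the $g_i$ are real Gaussians of variance $\frac12$, the $\zeta_{ij}$ are standard complex Gaussians, and all are independent. We hold them fixed and let the successive ratios of the $\mu_i$ tend to zero.

The matrix $G=M\mu^{-1}$ tends to an upper triangular matrix with entries $g_i$ and $\zeta_{ij}$, which is almost surely invertible. Since $M=G\mu$, we have $\|G^{-1}\|^{-1}\le|D_a|/\mu_a\le\|G\|$. The identity $DU\mu^{-1}=UG$ and its inverse then give

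$$|U_{ai}|\le\|G\|\,\|G^{-1}\|\,\min(\mu_i/\mu_a,\ \mu_a/\mu_i).\tag{26}$$

After rephasing its rows, $U$ therefore tends to $1$. The same identity now shows that $D_a/\mu_a\to g_a$ and $\mu U\mu^{-1}\to\mathcal N$, where $\mathcal N$ is unit upper triangular with $\mathcal N_{ij}=\zeta_{ij}/g_i$.

The bound $|D_a|\le\mu_a\|G\|$ allows us to average, and gives $\langle D_a^2\rangle\simeq\mu_a^2/2$ for every $a$. To reproduce the masses we must thus take $\mu_a\propto m_a$, with no relative factor of 3. From now on we use this calibration, which gives $\epsilon'=0.01903$ and $\eta'=0.05273$, with

$$\kappa_1\equiv\epsilon/\epsilon'=0.1894,\qquad\kappa_2\equiv\eta/\eta'=0.0389 .$$

Take the limit with $\kappa_1$ and $\kappa_2$ tending to finite values. In $\mu'V^\dagger\mu'^{-1}=(\mu'U'\mu'^{-1})(\mu'U^\dagger\mu'^{-1})$, both factors converge to unit triangular matrices. Multiplying them out,

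$$\begin{aligned}
V_{cb}^*/\epsilon'&\to\alpha=\mathcal N'_{12}-\kappa_1\mathcal N_{12},\\
V_{us}^*/\eta'&\to\beta=\mathcal N'_{23}-\kappa_2\mathcal N_{23},\\
V_{ub}^*/(\epsilon'\eta')&\to\gamma=\mathcal N'_{13}-\kappa_1\kappa_2\mathcal N_{13}-\kappa_2\alpha\,\mathcal N_{23}.
\end{aligned}$$

Since $V_{cs}\to1$ and $J={\rm Im}(V_{us}V_{cb}V_{ub}^*V_{cs}^*)$,

$$\frac J{(m_d/m_b)^2}\to X={\rm Im}(\alpha^*\beta^*\gamma).\tag{27}$$

Now condition on $\alpha$ and on the $g_i$ and $g_i'$. The variable $\mathcal N_{23}$ is a real multiple of $\beta$ plus an independent Gaussian, and the real multiple drops out of $X$. Hence $X$ is the imaginary part of a product of two independent complex Gaussians, whose variances have the product

$$\Sigma^2=|\alpha|^2\Bigl(\frac1{g_2'^2}+\frac{\kappa_2^2}{g_2^2}\Bigr)\Bigl(\frac1{g_1'^2}+\frac{\kappa_1^2\kappa_2^2}{g_1^2}\Bigr)+\frac{\kappa_2^2|\alpha|^4}{g_2^2\,g_2'^2}.$$

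Its conditional characteristic function is $(1+k^2\Sigma^2/4)^{-1}$. The variable $X$ is therefore symmetric, and $|X|$ has the density

$$p(x)=\Bigl\langle\frac2\Sigma\,e^{-2x/\Sigma}\Bigr\rangle .\tag{28}$$

For $\kappa_1=\kappa_2=0$ this reduces to a single integral. Then $\Sigma=\tan\vartheta/g_1'^2$, where $\tan\vartheta=|\zeta'_{12}/g_2'|$, and $\vartheta$ has density $\sin\vartheta$. Integrating over $g_1'$,

$$\boxed{\;p(x)=\int_0^{\pi/2}\frac{\cos\vartheta\,d\vartheta}{(1+2x\cot\vartheta)^{3/2}},\qquad{\rm Prob}(|X|>x)=\int_0^{\pi/2}\frac{\sin\vartheta\,d\vartheta}{\sqrt{1+2x\cot\vartheta}} .\;}\tag{29}$$

In this case $X$ is proportional to $\zeta'_{13}$, the entry that is lost on setting $\theta'_{13}=0$. The Mellin transform is

$$\langle|2X|^\sigma\rangle=\pi^{-1}\,\Gamma(1+\sigma)\,\Gamma(\tfrac12-\sigma)\,\Gamma(1+\tfrac\sigma2)\,\Gamma(\tfrac12-\tfrac\sigma2).$$

Its poles give, with $z=2x$,

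$${\rm Prob}(|X|>x)=1.854\,z^{-1/2}-2z^{-1}+1.27\,z^{-3/2}+O(z^{-5/2}).$$

The limit has no finite mean or variance. This explains why $\sqrt{\langle J^2\rangle}$ so greatly exceeds the typical size of $J$: the second moment comes from rare matrices with large mixing.

The observed value corresponds to $x=30.6$, for which (29) gives ${\rm Prob}(|J|>J_{\rm obs})\approx0.21$. This number is leading order only. We next give weaker bounds that involve no limit.

### 5.2 Bounds at finite mass ratios

Let $\lambda$ be the joint law of $X_2=|\mathcal N_{12}|^2$, $X_3=|\mathcal N_{13}|^2$, $Y=|\mathcal N_{23}|^2$ and an independent uniform phase $\delta$:

$$d\lambda=\frac38\,\frac{dX_2\,dX_3}{(1+X_2+X_3)^{5/2}}\,\frac{dY}{(1+Y)^{3/2}}\,\frac{d\delta}{2\pi}.\tag{30}$$

The Gaussian representation gives three facts.

- The variables $Y$ and $Z=2\sqrt{X_2X_3}\,|\sin\delta|$ are independent, and each exceeds $y$ with probability $(1+y)^{-1/2}$.
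- $\langle Y^{1/4}\rangle=\frac12B(\frac54,\frac14)=1.854\ldots$
- $\lambda(X_2+k^2X_3>y)\le(1+k)/\sqrt y$ for $k\ge0$. This follows from ${\rm Prob}(g_1^2<y)\le2\sqrt{y/\pi}$ and $\langle|\zeta|\rangle=\sqrt\pi/2$.

In (4) we have $P\ge\xi_3^2\xi_2$, $\xi_3\le A_3$ and $\Pi\ge A_2A_3^2$. Hence, everywhere,

$$6\rho\ge\tfrac3{16}A_1^{1/2}A_2^{3/2}A_3^2\;\xi_1^{-5/2}\xi_2^{-3/2}.\tag{31}$$

Put $x_2=\epsilon^2X_2$, $x_3=\epsilon^2\eta^2X_3$ and $v=\eta^2Y$. Then $\xi_1\le A_1(1+X_2+X_3)$ and $\xi_2\le A_2(1+Y)$, so that (31) and (5) give $6\rho\,dU\ge d\lambda$. The six row permutations of the region $\Omega=\{x_1>\frac12,\ v<\frac12\}$ are disjoint. The law of $U$, modulo the order of its rows, therefore dominates $\lambda$ restricted to $\Omega$.

We first apply this to the up sector. Consider the event

$$\kappa_1^2(X_2+\kappa_2^2X_3)\le1,\qquad\kappa_2^2Y\le0.05 .$$

It lies in $\Omega$, and its probability is at least

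$$[1-\kappa_1(1+\kappa_2)]\,[1-\sqrt{20}\,\kappa_2]>0.66 .$$

On this event the diagonal entries of $UA'U^\dagger$ are at most those of $\hat A={\rm diag}(2A_1',\ 1.05A_2',\ A_3')$.

Given such a $U$, the density of $V^\dagger$ obeys (31) for $A'$, with $\xi_a=(V^\dagger UA'U^\dagger V)_{aa}$. We average over the phases of the rows of $U$, which do not affect $J$. The right side of (31) is convex in $(\xi_1,\xi_2)$, so by Jensen's inequality we may replace $UA'U^\dagger$ by its diagonal part. It is also decreasing, so we may then replace this diagonal by $\hat A$.

The result is the right side of (31) for $\hat A$, multiplied by $2^{-1/2}(1.05)^{-3/2}>0.657$. Thus, for any event $\mathcal E$ defined by $|J|$,

$${\rm Prob}(\mathcal E)\ge0.43\,\lambda(\mathcal E\cap\Omega).\tag{32}$$

On the right, the coordinates are those of $V^\dagger$, scaled with the parameters $\hat\epsilon=0.02627$ and $\hat\eta=0.05403$ of $\hat A$. By (5),

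$$|J|/J_{\rm obs}=Z\sqrt{x_1(1-v)Y}\,/\,z_0,\qquad z_0=2J_{\rm obs}/(\hat\epsilon\hat\eta)^2,\qquad 30.5<z_0<30.6 .$$

Also $\lambda(x_1\le\frac12)\le\sqrt2\,\hat\epsilon(1+\hat\eta)<0.04$ and $\lambda(v\ge\frac12)\le\sqrt2\,\hat\eta<0.077$.

For the lower tail, $\lambda(Z\sqrt Y>30.5)\le\langle Y^{1/4}\rangle/\sqrt{30.5}<0.336$. Hence

$${\rm Prob}(|J|\le J_{\rm obs})\ge0.43\,(1-0.336-0.04-0.077)>0.23 .$$

For the upper tail we restrict to $Y\le99$, which has $\lambda$-probability $0.9$ and implies $1-v>0.71$. If also $x_1>\frac12$, it suffices that $Z\sqrt Y\ge51.4$. Given $Y$, this has probability at least $Y^{1/4}/\sqrt{61.4}$. The range $Y>99$ contributes at most $2\sqrt{0.1}<0.633$ to $\langle Y^{1/4}\rangle$. Since $x_1$ is independent of $Y$,

$${\rm Prob}(|J|>J_{\rm obs})\ge0.43\Bigl(\frac{1.854-0.633}{7.84}-0.9\times0.04\Bigr)>0.05 .$$

Together these give

$$\boxed{\;0.23<{\rm Prob}(|J|\le J_{\rm obs})<0.95 .\;}\tag{33}$$

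The observed value lies in neither of the 5% tails of the measure (1).

## 6 Extension to Further Generations

Suppose there are $N>3$ generations, and label the heavier ones by $i\le0$. We keep the definition $J={\rm Im}(V_{us}V_{cb}V_{ub}^*V_{cs}^*)$, and let all successive mass ratios tend to zero. The derivation of (26) and of $\mu U\mu^{-1}\to\mathcal N$ did not use $N=3$. Moreover, the block of $\mathcal N$ belonging to the three known generations has the same law as before.

It remains to bound the new terms in $V_{ab}=\sum_iU_{ai}U'^*_{bi}$ for $1\le b\le a\le3$. For $i\le0$, Eq. (26) gives

$$U_{ai}=O(\mu_a/\mu_1)=O(\mu_a'/\mu_b'),\qquad U'_{bi}\to0 .$$

These terms are negligible on the scale $\mu'_a/\mu'_b$ of $V_{ab}$. The limit (27) and the density (28) are therefore the same for every $N$, at any relative rates of the new mass ratios.

When $\kappa_1=\kappa_2=0$, the new up-type quarks need only be at least as heavy as the top. Along any subsequence on which their mass ratios converge, $G$ tends to a block triangular matrix that is almost surely invertible, so (26) still holds. The off-diagonal entries in the $c$ and $u$ rows of $U$ then contribute $o(\mu_a'/\mu_b')$ to $V_{ab}$, and (29) is unchanged.

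It was suggested in [2] that a fourth generation might spoil the agreement with $J_{\rm obs}$, and so lead to lower bounds on its masses. At leading order it does not. In particular, provided $m_{b'}\gg m_b$ and up-type mixing is negligible, $J$ gives no preference among values $m_{t'}\ge m_t$.

## 7 Conclusions and Outlook

We have evaluated $\langle J^2\rangle$ exactly for the measure of Gibbons et al., for every weighting function and all $A$ and $A'$. Its hierarchical limit (24) replaces the earlier estimate, which is too small by a factor of at least about a hundred at the parameters used there. The corrected second moment is dominated by rare configurations and is a poor guide to fine-tuning.

The distribution itself settles the question within this model. The natural scale of $J$ is $(m_d/m_b)^2\approx10^{-6}$, and the tail is heavy enough to make the observed value unexceptional, as (33) proves. The limiting law is insensitive to heavier generations.

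These probabilities refer to the measure (1), in which the masses fluctuate about their fitted values. They are not conditional on the exact spectrum. The bounds (33) are also not sharp, and we have not found the full density at finite mass ratios.

Equation (16) uses only independence of the two sectors and invariance under rephasing and complex conjugation. It therefore applies to other ensembles as well. A natural next case is the complex mass matrices of [8], whose analysis rests on the approximation discussed in Sec. 1.2.
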